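\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\supp}{\operatorname{supp}}

\title{Classically Integral Quadratic Forms Excepting Many Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which finite sets $S\subseteq\N$ occur as the set of exceptions of a classically integral positive definite quadratic form? Nine sets with one element occur, and Barowsky, Damron, Mejia, Saia, Schock and Thompson found that $73$ sets with two elements do. We treat sets of arbitrary size. A set of exceptions that contains $d^2a$ must contain $a$, and we prove that asymptotically this is the only restriction. Every subset of $\{1,\dots,n\}$ with this property becomes a set of exceptions after $O(n/(\log n)^{c})$ changes, and this is best possible apart from the value of $c>0$. We deduce the exact exponential growth rate of the number of sets of exceptions inside $\{1,\dots,n\}$. We also show that the number of sets of exceptions with $k$ elements grows faster than exponentially: it lies between $(\log k)^{k/100}$ and $k^{O(k)}$.
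\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

In this paper every \textbf{form} is a classically integral positive definite quadratic form, in any number of variables. Let $E(Q)$ be the set of positive integers that the form $Q$ does not represent. A finite set $S\subseteq\N$ is \textbf{exceptional} if $S=E(Q)$ for some form $Q$. The problem is to say which sets are exceptional, and to find the number $N(k)$ of exceptional sets with $k$ elements.

For $k=1$ the answer comes from the $15$ Theorem of Conway and Schneeberger: $N(1)=9$ (see \cite{Bhargava}). Barowsky, Damron, Mejia, Saia, Schock and Thompson \cite{BDM} settled the next case by escalation and computations with modular forms. They found that $N(2)=73$, and that five variables suffice for each of these pairs. Chan and Oh \cite{CO} then proved that $1\le N(k)<\infty$ for all $k$, without giving a rate of growth. Kim and Oh \cite{KO} studied the forms whose exceptions are $1,\dots,k$.

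One large family of exceptional sets is easy to describe. By Lagrange's theorem, the values of $\sum_i a_i(x_i^2+y_i^2+z_i^2+w_i^2)$ make up the additive semigroup generated by the $a_i$. So the set of gaps of any numerical semigroup is exceptional. The known counts of numerical semigroups therefore give $N(k)\gg((1+\sqrt5)/2)^k$ \cite{Zhai}, and $\gg 2^{n/2}$ exceptional subsets of $[n]:=\{1,\dots,n\}$ \cite{Backelin}.

We show that there are far more exceptional sets than these. Call $S\subseteq\N$ \textbf{square-closed} if $d^2a\in S$ implies $a\in S$. Every exceptional set is square-closed, because $Q(dx)=d^2Q(x)$. Our first result is an approximate converse, with an error term of the right shape.

\begin{theorem}\label{main}
Let $n$ be sufficiently large.
\begin{itemize}
\item[(a)] There is a set $I\subseteq[n]$ with $n-|I|\ll n/(\log n)^{1/80}$ such that, for every square-closed $S\subseteq[n]$, some exceptional set $E\subseteq[n]$ satisfies $E\cap I=S\cap I$.
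\item[(b)] There is a square-closed $S\subseteq[n]$ that differs from $E(Q)\cap[n]$ in more than $n/(\log n)^7$ elements, for every form $Q$.
\end{itemize}
\end{theorem}

Let $D_r$ be the number of subsets of $[r]$ that are closed under taking divisors, with $D_0=1$.

\begin{corollary}\label{count}
The number of exceptional subsets of $[n]$ is
\[
\exp\left(\kappa n+O\left(\frac{n}{(\log n)^{1/80}}\right)\right),
\qquad\text{where}\qquad
\kappa=\frac6{\pi^2}\sum_{r\ge1}\frac1{r^2}\log\frac{D_r}{D_{r-1}}.
\]
Here $1.73<e^\kappa<1.85$.
\end{corollary}

In contrast with the pairs of \cite{BDM}, most exceptional sets need many variables.

\begin{corollary}\label{variables}
There is a constant $c>0$ such that only an exponentially small proportion of the exceptional subsets of $[n]$ come from forms in at most $c\sqrt{n/\log n}$ variables.
\end{corollary}

We next count by size. The sequence $N(k)=9,73,\dots$ turns out to grow faster than any exponential.

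\begin{theorem}\label{size}
There is an absolute constant $C$ such that, for all sufficiently large $k$,
\[
(\log k)^{k/100}\le N(k)\le k^{Ck}.
\]
\end{theorem}

The forms behind the lower bound have many independent vectors of norm not much larger than $k$. Among all such forms, the bound is sharp apart from the constant in the exponent.

\begin{theorem}\label{sharp}
Let $N^*(k)$ be the number of $k$-element sets $E(Q)$, where $Q$ ranges over the forms that have at least $(\log k)^5$ linearly independent integer vectors $x$ with $Q(x)\le k\log k$. For all sufficiently large $k$,
\[
(\log k)^{k/100}\le N^*(k)\le(\log k)^{8k}.
\]
\end{theorem}

\begin{remark}
We expect that $N(k)\le(\log k)^{O(k)}$ as well, but we have not proved this. Our results are asymptotic, so they give no new exact value of $N(k)$. The numerical exponents have not been optimized.
\end{remark}

To prove Theorem \ref{main}(a) we build a lattice with one basis vector of each norm $i\in I$, in which only multiples of basis vectors have norm in $I$. The inner products are prescribed modulo many primes. These are chosen in stages, and the later primes are reserved for patterns of residues modulo the earlier ones. This way of organizing a construction is due to Haight \cite{Haight} and Ruzsa \cite{Ruzsa}, who used it to find sets with many differences and few sums. Mili\'cevi\'c \cite{Milicevic} gave related constructions for quadratic expressions. The upper bounds in Theorem \ref{sharp} and the obstruction in Theorem \ref{main}(b) rest on a periodicity property of forms of high rank, proved in Section \ref{higher}. No machine computation is used.

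\section{Background}

All implied constants are absolute. We pass freely between a form $Q$ and its lattice $L$, which has an integer-valued inner product $\langle\cdot,\cdot\rangle$. The \textbf{norm} of $v\in L$ is $Q(v)=\langle v,v\rangle$. For $x\in\mathbb R^n$ we write $|x|^2=\sum x_i^2$ and $\supp x=\{i: x_i\ne0\}$.

\subsection{Lattices}

The first lemma is a familiar device from the study of critical integers; compare \cite{BH,KO}.

\begin{lemma}\label{truncate}
For every form $Q$ and every $n\in\N$, the set $E(Q)\cap[n]$ is exceptional.
\end{lemma}
\begin{proof}
The nonzero values of $(n+1)(y_1^2+\dots+y_4^2)+\sum_{a=n+1}^{2n+1}az_a^2$ are exactly the integers greater than $n$. Take the orthogonal sum of this form with $Q$.
\end{proof}

\begin{lemma}\label{lowrank}
Let $R,X\ge2$ be integers. The forms whose vectors of norm at most $X$ span a space of dimension at most $R$ give rise to at most $(RX)^{O(R^2)}$ sets $E(Q)\cap[X]$.
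\end{lemma}
\begin{proof}
The set $E(Q)\cap[X]$ is determined by the lattice $M$ generated by these vectors. Choose a maximal independent set $v_1,\dots,v_s$ among them. By the Hermite normal form, $M$ has a basis of vectors $\sum c_iv_i$ with $0\le c_i\le1$. Its Gram matrix has size at most $R$ and integer entries of absolute value at most $R^2X$.
\end{proof}

The next result is needed only for the upper bound in Theorem \ref{size}.

\begin{theorem}\label{tartakowsky}
(Schulze-Pillot) There is an absolute constant $C_0$ with the following property. If $K$ is the lattice of a quaternary form, and the integer $a>(2\det K)^{C_0}$ is primitively represented by $K\otimes\Z_p$ for every prime $p$, then $K$ represents $a$.
\end{theorem}
\begin{proof}
See \cite{SP}, where the bound is a fixed power of the level; the level divides $4\det K$. Sharper bounds are given in \cite{Rouse}.
\end{proof}

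\subsection{Combinatorial Tools}

We use three classical theorems.
\begin{itemize}
\item (Hoeffding \cite{Hoeffding}) A sum of independent random variables, confined to intervals of lengths $c_i$, differs from its mean by $\delta$ or more with probability at most $2\exp(-2\delta^2/\sum c_i^2)$.
\item (Erd\H os--Rado \cite{ER}) Among more than $\mu!\,J^\mu$ distinct sets of size $\mu$ there are $J$ whose pairwise intersections are all the same set.
\item (Frankl--Wilson \cite{FW}) Let $p$ be prime. Among more than $\binom m{p-1}$ subsets of $[m]$ of size $2p-1$ there are two with exactly $p-1$ common elements.
\end{itemize}
The following three lemmas are also standard, and we include the short proofs. The first concerns cover-free families \cite{EFF}, and the second is the Reed--Solomon code.

A family of subsets of a finite nonempty set $\mathcal X$ is \textbf{$w$-isolating} if, whenever $y\in\mathcal Y\subseteq\mathcal X$ and $|\mathcal Y|\le w$, some member of the family meets $\mathcal Y$ in exactly $\{y\}$.

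\begin{lemma}\label{isolate}
For $w\ge2$ there is a $w$-isolating family with $O(w^2\log(2|\mathcal X|))$ members.
\end{lemma}
\begin{proof}
A random subset that contains each point independently with probability $1/w$ serves a given pair $(y,\mathcal Y)$ with probability at least $1/(ew)$. Take $\lceil ew^2\log(2|\mathcal X|)\rceil$ independent such subsets. Each pair is left unserved with probability at most $(2|\mathcal X|)^{-w}$, and there are at most $|\mathcal X|^w$ pairs.
\end{proof}

\begin{lemma}\label{hash}
Let $n,T\ge2$ and $m\ge1$. There are maps $h_1,\dots,h_T:[n]\to[r]$, with $\log r\ll\log T+(\log n)/m$, such that any two distinct $i,j$ satisfy $h_u(i)=h_u(j)$ for fewer than $m$ values of $u$.
\end{lemma}
\begin{proof}
Let $r$ be the least prime that is at least $\max(T,n^{1/m})$. Assign distinct polynomials over $\mathbb F_r$ of degree less than $m$ to the elements of $[n]$, and evaluate them at $T$ distinct points.
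\end{proof}

\begin{lemma}\label{lift}
Every symmetric $n\times n$ integer matrix with zero diagonal is congruent modulo $q$ to a matrix $H$ of the same kind with $|x^tHx|\le4q\sqrt n\,|x|^2$ for all $x\in\mathbb R^n$.
\end{lemma}
\begin{proof}
For $i<j$ let $a_{ij}\in[0,q)$ be the prescribed residue. Choose $H_{ij}=H_{ji}\in\{a_{ij},a_{ij}-q\}$ independently at random, with mean zero. For a unit vector $y$ we have $\sum_{i<j}(2qy_iy_j)^2\le2q^2$. By Hoeffding's inequality, $|y^tHy|\ge2q\sqrt n$ with probability at most $2e^{-4n}$.

The unit sphere has a $\frac14$-net with at most $9^n$ points, and $2\cdot9^ne^{-4n}<1$. So some $H$ satisfies $|y^tHy|<2q\sqrt n$ on the whole net. Its operator norm then satisfies $\|H\|\le2q\sqrt n+\frac12\|H\|$.
\end{proof}

\section{Congruence Methods}\label{congruence}

Let $n$ be large, and put
\[
\Lambda=\log n,\qquad \ell=\lfloor\Lambda^{1/80}\rfloor .
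\]
Call $x\in\Z^n$ \textbf{small} if $|x|^2\le\ell$ and $x$ has at least two nonzero coordinates. A small vector satisfies $|\supp x|\le\sum|x_i|\le\ell$. This section proves the following.

\begin{proposition}\label{modq}
There are an integer $q=n^{o(1)}$, a union $\mathcal G\subseteq\Z$ of at least $(1-2/\ell)q$ residue classes modulo $q$, and a symmetric $n\times n$ integer matrix $A$ with diagonal $(1,2,\dots,n)$, such that $x^tAx\notin\mathcal G$ for every small $x$ with $\supp x\subseteq\mathcal G$.
\end{proposition}

For many small vectors we will make $x^tAx$ divisible by a prime factor of $q$. For the rest, we will make the sum of certain fractional parts $\{x^tAx/p\}$ abnormally large. Only a small proportion of the integers have either property.

\subsection{Coloring Pairs}

The next lemma is an integer analogue of a parity problem of Alon \cite{Alon}. The use of the first position at which two strings differ follows Mubayi \cite{Mubayi}.

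\begin{lemma}\label{color}
There is a coloring $\chi$ of the ordered pairs of distinct elements of $[n]$, with $\exp(O(\sqrt{\Lambda\log\Lambda}))$ colors, that has the following property. For every $x\in\Z^n$ with at least two nonzero coordinates, some color $c$ satisfies
\[
\Phi_c(x):=\sum_{\chi(i,j)=c}x_ix_j\ne0 .
\]
\end{lemma}
\begin{proof}
Write each $i\in[n]$ in binary with digits $i_1,\dots,i_\nu$, where $\nu\ll\Lambda$. Let $h_1,\dots,h_\nu$ be given by Lemma \ref{hash} with $m=\lceil\sqrt{\Lambda/\log\Lambda}\,\rceil$. The color $\chi(i,j)$ records:
\begin{itemize}
\item[(i)] the first position $u$ with $i_u\ne j_u$, together with $i_u$, $h_u(i)$ and $h_u(j)$;
\item[(ii)] the set of all triples $(u,i_u,j_u)$ with $h_u(i)=h_u(j)$.
\end{itemize}
There are at most $2\nu r^2(4\nu+1)^m$ colors, which is within the stated bound.

Suppose that every $\Phi_c(x)$ vanishes. Then $\sum x_ix_j$ vanishes over any union of color classes. Let $u$ be the first position at which the elements of $\supp x$ do not all agree. Let $\sigma_{\epsilon,z}$ be the sum of the $x_i$ with $i_u=\epsilon$ and $h_u(i)=z$.

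Part (i) of the color gives $\sigma_{0,z}\sigma_{1,z'}=0$ for all $z,z'$. Hence there is an $\epsilon\in\{0,1\}$ with $\sigma_{\epsilon,z}=0$ for all $z$. Now sum over the pairs whose set (ii) contains $(u,\epsilon,\epsilon)$. This gives
\[
0=\sum_z\sigma_{\epsilon,z}^2-\sum_{i_u=\epsilon}x_i^2=-\sum_{i_u=\epsilon}x_i^2 .
\]
That is impossible, since both digits occur at position $u$ in $\supp x$.
\end{proof}

\subsection{Choosing the Primes}

We choose four disjoint sets $\mathcal P_1,\dots,\mathcal P_4$ of primes in $(\Lambda^2,2\Lambda^2]$. Fewer than $\Lambda$ primes will be needed in all, so there are enough. To each chosen prime $p$ we attach a homogeneous quadratic polynomial $Q_p\in\mathbb F_p[x_1,\dots,x_n]$ in which $x_i^2$ has coefficient $i$. Let
\[
\Gamma=\{a/a' : a,a'\in\Z,\ 1\le|a|\le\ell,\ 1\le a'\le\ell^2\}.
\]
Then $|\Gamma|\le2\ell^3$, and the elements of $\Gamma$ are units modulo each of our primes. For $W\subseteq\Z$ put
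\[
\sigma_W(x)=\sum_{i\in W\cap[n]}x_i,\qquad\tau_W(x)=\sum_{i\in W\cap[n]}i\,x_i,
\]
and write $\sigma=\sigma_\Z$ and $\tau=\tau_\Z$.

\medskip
\noindent\textit{The first set.} Take an $\ell^2$-isolating family on the colors of Lemma \ref{color}. For each member $F$ and each $\gamma\in\Gamma$, put a new prime $p$ into $\mathcal P_1$ and set
\begin{equation}\label{one}
Q_p(x)=\sum_i i\,x_i^2+\gamma\sum_{\chi(i,j)\in F}i\,x_ix_j .
\end{equation}
Let $q_1$ be the product of these primes. By Lemma \ref{isolate}, $\log q_1\le\ell^7\Lambda^{1/2+o(1)}$.

\medskip
\noindent\textit{The second set.} Write the least nonnegative residues modulo $q_1$ in binary, all with the same number $O(\log q_1)$ of digits. For each position and each $\epsilon\in\{0,1\}$, consider the set of integers whose residue has the digit $\epsilon$ in that position. Let $\mathcal W$ be the collection of these $O(\log q_1)$ sets. If $i\not\equiv j\pmod{q_1}$, take the first position at which their residues differ, and let $W(i,j)\in\mathcal W$ be the set for that position that contains $j$.

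Put
\[
b=\ell^{12},\qquad T=\ell^{25}.
\]
From now on $h_1,\dots,h_T:[n]\to[r]$ denote the maps of Lemma \ref{hash} with $m=\lfloor T/(2\ell)\rfloor$. Thus $\log r\ll\Lambda/\ell^{24}$. For each $W\in\mathcal W$ and $u\in[T]$, put a new prime $p=p(W,u)$ into $\mathcal P_2$ and set
\begin{equation}\label{two}
Q_p(x)=\sigma(x)\tau(x)+\lfloor p/b\rfloor\,\Delta_{W,u}(x),
\qquad
\Delta_{W,u}(x)=\sum_{z\in[r]}\sigma_{W\cap h_u^{-1}(z)}(x)^2-\sigma_W(x)^2 .
\end{equation}
Note that $\Delta_{W,u}$ has no square terms. Let $q_2$ be the product of these primes. Then
\[
\log(q_1q_2)\le\ell^{32}\Lambda^{1/2+o(1)} .
\]

For $y\in\Z$ and $W\in\mathcal W$ define, with $\{\cdot\}$ the fractional part,
\[
\psi_W(y)=\sum_{u=1}^T\left\{\frac y{p(W,u)}\right\},\qquad
Z_W(y)=\left\{u\in[T]:\left\{\frac y{p(W,u)}\right\}\ge1-\frac{\ell^2}b\right\}.
\]
Call $y$ \textbf{regular} if, for every $W\in\mathcal W$,
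\[
\left|\psi_W(y)-\frac T2\right|\le\frac T{10b}\qquad\text{and}\qquad|Z_W(y)|\le\frac{2\ell^2T}b .
\]
A \textbf{type} is a residue class $\theta$ modulo $q_1q_2$, and $\theta(i)$ denotes the type of $i$. The quantities above depend only on the type of $y$. A type $\theta$ is \textbf{admissible} if $s^2\theta$ is regular for $s=1,\dots,\ell$. For admissible $\theta$ put
\[
U_W(\theta)=\bigcup_{s=1}^\ell Z_W(s^2\theta),\qquad\text{so that}\qquad|U_W(\theta)|\le2\ell^{16}.
\]

\begin{lemma}\label{admissible}
The proportion of types that are not admissible is at most $1/\ell$.
\end{lemma}
\begin{proof}
If $y$ is uniform modulo $q_1q_2$, the numbers $\{y/p(W,u)\}$ are independent. The mean of $\psi_W(y)$ is within $T/(2\Lambda^2)\le T/(20b)$ of $T/2$, and the mean of $|Z_W(y)|$ is at most $\ell^2T/b$. So if $y$ is not regular, one of these $2|\mathcal W|$ sums differs from its mean by at least $T/(20b)$. Since $T/b^2=\ell$, Hoeffding's inequality bounds the probability of this by $4|\mathcal W|e^{-\ell/200}\le\ell^{-2}$. Finally, $s^2y$ is also uniform for each $s\le\ell$.
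\end{proof}

\noindent\textit{The third set.} Take an $\ell$-isolating family on the types. For each member $F$ and each $\gamma\in\Gamma$, put a new prime $p$ into $\mathcal P_3$. Let $g_i=\gamma$ if $\theta(i)\in F$ and $g_i=1$ otherwise, and set
\begin{equation}\label{three}
Q_p(x)=\Big(\sum_ig_ix_i\Big)\Big(\sum_ig_i^{-1}\,i\,x_i\Big).
\end{equation}
We have $|\mathcal P_3|\ll\ell^5\log(q_1q_2)\le\ell^{37}\Lambda^{1/2+o(1)}$.

\medskip
\noindent\textit{The fourth set.} If $\theta(i)$ is admissible and $j\not\equiv i\pmod{q_1}$, give the pair $(i,j)\in[n]^2$ the \textbf{label}
\[
\lambda(i,j)=\Big(\theta(i),\ \theta(j),\ \big(h_u(j)\big)_{u\in U_{W(i,j)}(\theta(i))}\Big).
\]
Other pairs have no label. Since $W(i,j)$ is determined by the two types, there are at most $(q_1q_2)^2r^{2\ell^{16}}$ labels. The label depends on $i$ only through its type. So if a label $\lambda$ has first entry $\theta$, the pairs with label $\lambda$ form a product $(\theta\cap[n])\times J_\lambda$ for some $J_\lambda\subseteq[n]$.

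Take an $\ell^2$-isolating family on the labels. For each member $F$ and each $\gamma\in\Gamma$, put a new prime $p$ into $\mathcal P_4$ and set
\begin{equation}\label{four}
Q_p(x)=\sum_\theta\sigma_\theta(x)\tau_\theta(x)+\gamma\sum_{\lambda(i,j)\in F}i\,x_ix_j ,
\end{equation}
where the first sum runs over all types. We have
\[
|\mathcal P_4|\ll\ell^7\big(\log(q_1q_2)+\ell^{16}\log r\big)\ll\ell^{39}\Lambda^{1/2+o(1)}+\Lambda/\ell .
\]

\subsection{Checking Small Vectors}

\begin{proof}[Proof of Proposition \ref{modq}]
Let $q$ be the product of all the chosen primes. There are at most $\Lambda^{79/80+o(1)}$ of them, so $q=n^{o(1)}$. They are odd, so the Chinese Remainder Theorem gives a symmetric integer matrix $A$ with diagonal $(1,\dots,n)$ such that $x^tAx\equiv Q_p(x)\pmod p$ for all $p\mid q$.

Let $\mathcal G$ be the set of integers that are coprime to $q$ and have admissible type. Since $\sum_{p\mid q}1/p\le1/\Lambda$, Lemma \ref{admissible} shows that $\mathcal G$ has density at least $1-2/\ell$. Every element of $\mathcal G$ is regular.

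Let $x$ be small with $\supp x\subseteq\mathcal G$. If some $Q_p(x)$ is zero, then $x^tAx\notin\mathcal G$. So assume that
\begin{equation}\label{assume}
Q_p(x)\ne0\qquad\text{for every }p\mid q .
\end{equation}
It suffices to show that $x^tAx$ is not regular.

\medskip
\textit{Step 1: $\supp x$ meets at least two classes modulo $q_1$.} Suppose that it lies in the class of $a$. Choose a color $c$ with $\Phi_c(x)\ne0$. Choose $F$ isolating $c$ among the colors of pairs from $\supp x$, and take $\gamma=-|x|^2/\Phi_c(x)\in\Gamma$. Then \eqref{one} gives $Q_p(x)=a(|x|^2+\gamma\Phi_c(x))=0$, contrary to \eqref{assume}.

\medskip
\textit{Step 2: exactly one type $\theta$ has $\sigma_\theta(x)\ne0$.} If there is no such type, then the first factor in \eqref{three} is zero for every $p\in\mathcal P_3$. Suppose that there are at least two. The nonzero numbers $\sigma_\theta(x)$ add up to $\sigma(x)$, so they cannot all equal $\sigma(x)$. Choose $\theta$ with $\sigma_\theta(x)\notin\{0,\sigma(x)\}$, and $F$ isolating $\theta$ among the types that meet $\supp x$. The first factor in \eqref{three} is then $\gamma\sigma_\theta(x)+(\sigma(x)-\sigma_\theta(x))$, which vanishes for some $\gamma\in\Gamma$. Both cases contradict \eqref{assume}.

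From now on $\theta$ is this unique type. It meets $\supp x$, so it is admissible. Put $s=\sigma_\theta(x)=\sigma(x)$, so that $1\le|s|\le\ell$.

\medskip
\textit{Step 3: $\sigma_{J_\lambda}(x)=0$ for every label $\lambda$ with first entry $\theta$.} Suppose not. Then $\lambda$ is the label of a pair from $\supp x$. Choose $F$ isolating it among the labels of such pairs. By Step 2, \eqref{four} becomes
\[
Q_p(x)=\tau_\theta(x)\big(s+\gamma\,\sigma_{J_\lambda}(x)\big).
\]
This vanishes for some $\gamma\in\Gamma$, contrary to \eqref{assume}.

\medskip
\textit{Step 4: the values of $\Delta_{W,u}(x)$.} By Step 1 there is a first binary position at which the residues modulo $q_1$ of the elements of $\supp x$ do not all agree. Of the two sets in $\mathcal W$ for this position, let $W$ be the one disjoint from $\theta$. Then $W$ meets $\supp x$, and $W(i,j)=W$ whenever $i\in\theta$ and $j\in W\cap\supp x$.

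The set $W$ is a union of types other than $\theta$, so $\sigma_W(x)=0$. Hence $\Delta_{W,u}(x)=\sum_z\sigma_{W\cap h_u^{-1}(z)}(x)^2$. We claim that
\begin{itemize}
\item[(a)] $0\le\Delta_{W,u}(x)\le\ell^2$ for all $u$;
\item[(b)] $\Delta_{W,u}(x)\ge1$ for at least $T/2$ values of $u$;
\item[(c)] $\Delta_{W,u}(x)=0$ for $u\in U_W(\theta)$.
\end{itemize}
Part (a) follows from $\sum|x_i|\le\ell$.

For (b), fix $j\in W\cap\supp x$. There are at most $\ell m\le T/2$ values of $u$ for which $h_u(j)=h_u(j')$ for some other $j'\in\supp x$. For every remaining $u$, one term of the sum equals $x_j^2$.

For (c), fix $i\in\theta\cap\supp x$ and $u\in U_W(\theta)$. For $j\in W\cap\supp x$, the label $\lambda(i,j)$ records both the type of $j$ and the value $h_u(j)$. So each set $W\cap h_u^{-1}(z)\cap\supp x$ is a disjoint union of sets $J_\lambda\cap\supp x$ with $\lambda$ as in Step 3. Every term of the sum therefore vanishes.

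\medskip
\textit{Step 5: conclusion.} Let $y$ be an integer of type $s^2\theta$. It is regular, and $Z_W(y)\subseteq U_W(\theta)$. By Step 2, $\tau(x)$ has type $s\theta$. So for $p=p(W,u)$, \eqref{two} reads
\[
x^tAx\equiv y+\lfloor p/b\rfloor\,\Delta_{W,u}(x)\pmod p .
\]
If $u\in Z_W(y)$, the last term is zero by (c). If $u\notin Z_W(y)$, then $\{y/p\}<1-\ell^2/b$, and the last term lies in $[0,p\ell^2/b]$ by (a). In both cases
\[
\left\{\frac{x^tAx}p\right\}=\left\{\frac yp\right\}+\frac{\lfloor p/b\rfloor}p\,\Delta_{W,u}(x)\ge\left\{\frac yp\right\}+\frac{\Delta_{W,u}(x)}{2b}.
\]
Summing over $u$ and using (b), we get
\[
\psi_W(x^tAx)\ge\psi_W(y)+\frac T{4b}\ge\frac T2-\frac T{10b}+\frac T{4b}>\frac T2+\frac T{10b}.
\]
So $x^tAx$ is not regular.
\end{proof}

\section{Higher Ranks}\label{higher}

We now show that a lattice with many independent vectors of norm at most $X$ has a set of values with a period not much larger than $X$.

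\begin{proposition}\label{period}
There is an absolute constant $C_1$ with the following property. Let $Y$ be sufficiently large, let $1\le X\le Y$, and let $L$ contain at least $C_1(\log Y)^4$ linearly independent vectors of norm at most $X$. Then there is a positive integer $t\ll X(\log Y)^6$ such that, whenever $L$ represents an integer $a\le Y$, it represents $a+jt$ for every $j\ge0$.
\end{proposition}

\begin{proof}
Let $\mu=\lceil\log_2Y\rceil$, choose a prime $p$ with $3\mu\le p\le6\mu$, and put
\[
J=24p,\qquad s=8\mu^2J,\qquad R=3\mu s .
\]
Then $R\ll\mu^4$. With a suitable $C_1$, the lattice $L$ has independent vectors $v_1,\dots,v_R$ of norm at most $X$.

\medskip
\textit{Step 1: there are nonzero orthogonal vectors $w_1,\dots,w_s\in L$ of norm at most $8RX$.} Suppose that fewer than $s$ have been found. The average norm of the $2^R$ vectors $\sum\pm v_i$ is at most $RX$, so at least $2^{R-1}$ of them have norm at most $2RX$. The inner product of such a vector with each $w_j$ already found takes at most $8RX+1\le Y^2$ values. Since $2^{R-1}>Y^{2s}$, two of these vectors have the same inner products with all the $w_j$. Their difference is the next vector.

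\medskip
\textit{Step 2: there are orthogonal vectors $f_1,\dots,f_J\in L$ of the same norm $t_0$, with $1\le t_0\le8\mu RX$.} The number of subsets $V\subseteq[s]$ of size $\mu$ is at least
\[
(s/\mu)^\mu=(8\mu J)^\mu\ge Y^3\mu!\,J^\mu .
\]
The sum $\sum_{j\in V}Q(w_j)$ takes at most $8\mu RX\le Y^2$ values. By the Erd\H os--Rado theorem, there are distinct sets $V_1,\dots,V_J$ with the same sum whose pairwise intersections all equal one set $V_0$. The sets $V_i\setminus V_0$ are nonempty and disjoint. Take $f_i=\sum_{j\in V_i\setminus V_0}w_j$.

\medskip
\textit{Step 3: the number $t=2pt_0$ has the required property.} We have $t\ll\mu^2RX\ll\mu^6X$. Let $v\in L$ have norm $a\le Y$. Divide the $f_i$ into four groups of size $6p$, and consider one group. For each set $V$ of $2p-1$ of its indices put $f_V=\sum_{i\in V}f_i$. Then $|\langle v,f_V\rangle|\le\sqrt{Yt}$, so $\langle v,f_V\rangle$ takes at most $Y^2$ values. On the other hand,
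\[
\binom{6p}{2p-1}\Big/\binom{6p}{p-1}=\prod_{i=p}^{2p-1}\frac{6p-i+1}i\ge2^p\ge Y^3 .
\]
By the Frankl--Wilson theorem, there are $V,V'$ with $\langle v,f_V\rangle=\langle v,f_{V'}\rangle$ and $|V\cap V'|=p-1$. The vector $f_V-f_{V'}$ is orthogonal to $v$ and has norm $2pt_0=t$.

The four groups give four such vectors, which are orthogonal to one another. Hence $L$ represents $a+t(y_1^2+y_2^2+y_3^2+y_4^2)$ for all integers $y_i$. Lagrange's theorem finishes the proof.
\end{proof}

\section{Proofs of Main Results}

We first state the construction behind Theorem \ref{main}(a) in a more precise form.

\begin{theorem}\label{free}
For all sufficiently large $n$ there are a set $I\subseteq[n]$ with $n-|I|\ll n/(\log n)^{1/80}$ and a form $Q$ in variables $x_i$ $(i\in I)$ with the following properties. The coefficient of $x_i^2$ is $i$, and if $Q(x)\in I$ for some $x\in\Z^I$, then $x$ has exactly one nonzero coordinate.
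\end{theorem}
\begin{proof}
Take $q$, $\mathcal G$ and $A$ from Proposition \ref{modq}, and put $I=\mathcal G\cap(2n/\ell,n]$. Then $n-|I|\ll n/\ell$. Apply Lemma \ref{lift} to the off-diagonal part of $A$ to obtain $H$. For $x$ supported on $I$ put
\[
Q(x)=\sum_{i\in I}i\,x_i^2+x^tHx .
\]
Since $q=n^{o(1)}$, we have
\[
Q(x)\ge\left(\frac{2n}\ell-4q\sqrt n\right)|x|^2\ge\frac n\ell\,|x|^2 .
\]
So $Q$ is positive definite, and it is classically integral. Suppose that $Q(x)\in I$. Then $0<|x|^2\le\ell$. Also $x^tAx\in\mathcal G$, because $x^tAx\equiv Q(x)\pmod q$. By Proposition \ref{modq}, $x$ is not small, so it has just one nonzero coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take $I$ and $Q$ from Theorem \ref{free}. Given a square-closed $S$, let $Q_S$ be the restriction of $Q$ to the variables $x_i$ with $i\in I\setminus S$. It represents every element of $I\setminus S$. Any element of $I$ that it represents equals $d^2i$ with $i\notin S$, and so lies outside $S$. Thus $E(Q_S)\cap I=S\cap I$. The set $E=E(Q_S)\cap[n]$ is exceptional by Lemma \ref{truncate}.

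(b) Put $X=\lfloor n/(\log n)^{13/2}\rfloor$, and divide the forms into two classes.

The first class consists of the forms whose vectors of norm at most $X$ span fewer than $C_1(\log n)^4$ dimensions. By Lemma \ref{lowrank}, they give at most $\exp(O((\log n)^9))$ sets $E(Q)\cap[X]$.

For every other form, Proposition \ref{period} with $Y=n$ supplies a number $t\le t^*$, where $t^*=o(n)$ is an integer independent of the form. The set $E(Q)\cap[n]$ meets each residue class modulo $t$ in an initial segment, so it is determined by the lengths of these $t$ segments. Hence the second class gives at most $t^*\binom{n+t^*}{t^*}=e^{o(n)}$ sets $E(Q)\cap[n]$.

Let $S$ be a uniformly random set of squarefree integers in $[n]$. It is square-closed. Let $Z$ be $X$ or $n$. At least half of the elements of $[Z]$ are squarefree. So by Hoeffding's inequality, $S\cap[Z]$ differs from a given subset of $[Z]$ in at most $Z/8$ elements with probability at most $2e^{-Z/32}$.

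Apply this with $Z=X$ to the first class and with $Z=n$ to the second. The total probability tends to zero. So some $S$ differs from every $E(Q)\cap[n]$ in more than $X/8>n/(\log n)^7$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Let $G(n)$ be the number of square-closed subsets of $[n]$. By Theorem \ref{main}(a), the number of exceptional subsets lies between $2^{-(n-|I|)}G(n)$ and $G(n)$.

A set $S$ is square-closed if and only if, for each squarefree $s$, the set $\{d: sd^2\in S\}$ is closed under taking divisors. With $s$ running over squarefree integers, this gives
\[
\log G(n)=\sum_{s\le n}\log D_{\lfloor\sqrt{n/s}\rfloor}
=\sum_{r\le\sqrt n}\#\{s\le n/r^2\}\,\log\frac{D_r}{D_{r-1}} .
\]
We have $1\le D_r/D_{r-1}\le2$ and $\#\{s\le y\}=6y/\pi^2+O(\sqrt y)$. Therefore $\log G(n)=\kappa n+O(\sqrt n\log n)$. The numerical bounds on $\kappa$ are checked in Section \ref{example}.
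\end{proof}

\begin{proof}[Proof of Corollary \ref{variables}]
By Lemma \ref{lowrank}, the forms in at most $c\sqrt{n/\log n}$ variables give at most $\exp(O(c^2n))$ sets $E(Q)\cap[n]$. For small $c$ this is at most $e^{\kappa n/2}$. Now use Corollary \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For the lower bound put $n=\lfloor k(\log k)^{1/90}\rfloor$ and take $I$ from Theorem \ref{main}(a). Then $z:=n-|I|=o(k)$. Let $I_1$ and $I_2$ be the sets of squarefree elements of $I$ in $[1,n/2]$ and in $(n/2,n]$. Each has at least $n/4$ elements.

Let $S\subseteq I_1$ have $k-z$ elements. The set $S\cup I_2$ is square-closed, so there is an exceptional $E\subseteq[n]$ with $E\cap I=S\cup I_2$. Then $E$ has more than $k$ elements, and at most $k$ of them lie in $[1,n/2]$. By Lemma \ref{truncate}, its $k$ smallest elements form an exceptional set $E'$, and $E'\cap I_1=S$.

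We may add to a form excepting $E'$ any number of new squares with coefficient $n+1\le k\log k$, without changing its exceptions. So $E'$ is counted by $N^*(k)$. Different sets $S$ give different sets $E'$, and hence
\[
N^*(k)\ge\binom{|I_1|}{k-z}\ge\left(\frac n{4k}\right)^{k-z}\ge(\log k)^{k/100}.
\]

For the upper bound, let $Q$ be as in the theorem, with $|E(Q)|=k$. Proposition \ref{period} with $X=k\log k$ and $Y=k^3$ supplies a number $t\le t^*$, where $t^*\ll k(\log k)^7$ is an integer independent of $Q$. Every residue class modulo $t$ contains a represented positive integer, the least of which is at most $(k+1)t\le Y$. So $E(Q)$ meets each class in an initial segment. The $t$ lengths add up to $k$, and therefore
\[
N^*(k)\le t^*\binom{k+t^*}k\le t^*\left(\frac{e(k+t^*)}k\right)^k\le(\log k)^{8k}.\qedhere
\]
\end{proof}

The last proof adjoins to a fixed sublattice one vector that depends on the integer to be represented. Kala, Man, Visser and Yatsyna \cite{KMVY} use the same device to bound criterion sets.

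\begin{proof}[Proof of Theorem \ref{size}]
The lower bound follows from $N(k)\ge N^*(k)$. For the upper bound, let $L$ have exactly $k\ge2$ exceptions. We use two observations, valid for every $d\in\N$.
\begin{itemize}
\item[(i)] Each residue class modulo $16d^2$ contains a positive integer at most $16d^2(k+1)$ that $L$ represents.
\item[(ii)] If $p\mid2d$, $p^2\nmid a$ and $a'\equiv a\pmod{16d^2}$, then $a'/a$ is the square of a unit of $\Z_p$.
\end{itemize}

Let $M\subseteq L$ have rank at most $3$ and determinant $d$, where $d=1$ if $M=0$. Adding squares to $M$ gives a positive definite ternary space of determinant $d$. By Hilbert reciprocity this space is anisotropic at some prime $p\mid2d$, and so it does not represent $-d$ over $\Q_p$. Apply (i) and (ii) to an integer $a\in-d\,\Q_p^{\times2}$ with $p^2\nmid a$. We obtain a vector of $L$ outside $\Q M$ with norm at most $16d^2(k+1)$.

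Doing this four times, starting from $M=0$, we find a ternary sublattice $M$ of determinant $d\le k^{O(1)}$ and a vector $v\in L\setminus\Q M$ of norm at most $k^{O(1)}$.

Now let $a$ be an exception of $L$ such that $p^2\nmid a$ for every $p\mid2d$. By (i) there is a $w\in L$ with $Q(w)\equiv a\pmod{16d^2}$ and $Q(w)\le k^{O(1)}$. Replacing $w$ by $w+16d^2v$ if necessary, we may assume that $w\notin\Q M$. Then $K=M+\Z w$ is quaternary, and $\det K\le k^{O(1)}$.

For $p\mid2d$, the lattice $K\otimes\Z_p$ represents $a$ primitively by (ii). For $p\nmid2d$ it also does so, because $M\otimes\Z_p$ is unimodular of rank $3$ and so splits off a hyperbolic plane. Since $K$ does not represent $a$, Theorem \ref{tartakowsky} gives $a\le k^{O(1)}$.

Thus there is an absolute constant $C_2$ such that every exception of $L$ is either at most $k^{C_2}$, or equal to $p^2a'$ with $p\le k^{C_2}$ and $a'$ a smaller exception. If the exceptions are listed in increasing order, each has at most $(k+1)k^{C_2}$ possible values given the earlier ones. Hence $N(k)\le k^{(C_2+2)k}$.
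\end{proof}

\section{An Example}\label{example}

We estimate the constant $\kappa$ by hand. A nonempty subset of $[5]$ closed under divisors contains $1$, meets $\{2,4\}$ in one of three ways, and contains $3$ and $5$ or not, freely. So $D_5=1+12=13$. Four of these sets contain $\{1,2,3\}$ and can be extended by $6$. In this way we find
\[
\begin{array}{c|ccccccc}
r&0&1&2&3&4&5&6\\ \hline
D_r&1&2&3&5&7&13&17
\end{array}
\]
and hence
\[
\sum_{r=1}^6\frac1{r^2}\log\frac{D_r}{D_{r-1}}=0.9045\ldots .
\]
The remaining terms are nonnegative, and their sum is at most $(\log2)\sum_{r\ge7}r^{-2}<0.1065$. Therefore $0.549<\kappa<0.615$. So for large $n$ the number of exceptional subsets of $[n]$ lies between $1.73^n$ and $1.85^n$. Only $O(2^{n/2})$ of them are the gaps of a numerical semigroup \cite{Backelin}.

\end{document}
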